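\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Dic}{\operatorname{Dic}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
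\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fo}{\mathfrak{o}}

\begin{document}

\title[Groups acting birationally on cubic surfaces]{Groups Acting Birationally on Cubic Surfaces \\ in Characteristic Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We list the finite groups that act birationally on a smooth cubic surface over a given field $k$ of characteristic zero, and decide when the surface can be chosen $k$-rational, stably $k$-rational, or $k$-unirational. The rational case classifies the finite subgroups of the plane Cremona group over $k$ up to isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero. In this paper we find all finite groups that act faithfully by birational maps on a smooth cubic surface over $k$, and all those that do so on a $k$-rational one. The second list is the classification, up to isomorphism, of the finite subgroups of the plane Cremona group $\Cr_2(k)$.

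Over an algebraically closed field, the study of these subgroups was begun by S. Kantor and A. Wiman. The modern treatment is due to I. Dolgachev and V. Iskovskikh \cite{DI09} and J. Blanc \cite{Bla09}, and we follow their division into del Pezzo surfaces and several kinds of conic bundles.

Over other fields the known results are partial. J.-P. Serre \cite{Ser09} bounded the orders of the finite subgroups of $\Cr_2(k)$, A. Zaitsev \cite{Zai24} computed its Jordan constant, and A. Abouelsaad \cite{Abo25} found the largest order over $\QQ$. E. Yasinsky \cite{Yas16,Yas19} treated real del Pezzo surfaces and the subgroups of odd order of $\Cr_2(\RR)$. J. Schneider and S. Zimmermann \cite{SZ21} classified the maximal infinite algebraic subgroups over perfect fields. Surfaces without points are studied in \cite{Shr20,STV26}, and A. Vikulova \cite{Vik24} found the largest automorphism group of a cubic surface over each field. The work closest to ours is that of J. M. Smith, who determined the groups acting \emph{biregularly} on cubic surfaces \cite{Smi24} and on quartic del Pezzo surfaces \cite{Smi23} over $k$, as steps toward the classification for $\Cr_2(k)$. We extend both main theorems of \cite{Smi24} from biregular to birational actions, using them for one case of the proof.

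Let $\mathcal{B}_k$ be the class of finite groups that embed in $\Bir(X)$ for some smooth cubic surface $X$ over $k$. Write $\epsilon_n$ for a primitive $n$th root of unity, $i=\epsilon_4$, and $\lambda_n=\epsilon_n+\epsilon_n^{-1}$. Let $\fo$ be $\ZZ[i]$ or $\ZZ[\epsilon_3]$. A nonzero ideal $I\subseteq\fo$, with $I\cap\ZZ=n\ZZ$, is \emph{adapted to $k$} if each element of $\Gal(\bar k/k)$ raises $\epsilon_n$ to an exponent that is congruent modulo $I$ to a unit of $\fo$. The groups $E*H$ below are explicit subgroups of central products, with $E$ dihedral and $H$ a double cover of a dihedral group, $S_4$ or $A_5$. They are defined, together with an even integer called their \emph{weight}, in Section \ref{sec:marked}. The remaining notation is in Section \ref{sec:notation}.

\begin{thm}\label{thm:main}
Let $k$ be a field of characteristic zero. A finite group belongs to $\mathcal{B}_k$ if and only if it embeds in a group of the following table whose condition holds. The last column indicates a surface, birational to a smooth cubic surface, on which the group acts.
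\begin{center}
\small\upshape
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Row} & \textbf{Structure} & \textbf{Condition} & \textbf{Surface}\\ \hline
1 & $P\times P'$, \ $P\wr C_2$ & $P,P'\subset\PGL_2(k)$ finite & $\PP^1\times\PP^1$\\ \hline
2 & $C_n^2\rtimes D_{12}$ & $\lambda_n\in k$ & Ex. \ref{ex:tori}\\ \hline
3 & $(\fo/I)\rtimes\fo^\times$ & $I$ adapted to $k$ & Ex. \ref{ex:tori}\\ \hline
4 & $E*H$ & weight $0$, $2$ or $4$ & Ex. \ref{ex:EH}\\ \hline
5 & $S_4\times_{S_3}D_{6n}$ & $\lambda_{3n}\in k$ & Ex. \ref{ex:diag}\\ \hline
6 & $U_n(0,0)$ & $n$ even; $i,\epsilon_n\in k$ & Ex. \ref{ex:diag}\\ \hline
7 & $U_n(1,0)$, \ $U_n(v,v)\rtimes C_2$ & $n$ even; $\epsilon_{2n}\in k$ & Ex. \ref{ex:diag}\\ \hline
8 & $\GL_2(\FF_3)\times_{C_2}C_4$ & $\epsilon_8\in k$ & Ex. \ref{ex:diag}\\ \hline
9 & $C_3^2\rtimes\SL_2(\FF_3)$ & $\epsilon_3\in k$ & $\PP^2$\\ \hline
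10 & $A_6$ & $\epsilon_3,\sqrt5\in k$ & $\PP^2$\\ \hline
11 & $C_2\times A_5$ & $\sqrt5\in k$ & $x^2+y^2+z^2=1$\\ \hline
12 & $C_2^4\rtimes D_{10}$ & $\sqrt5\in k$ & Ex. \ref{ex:dp4}\\ \hline
13 & $A_4\rtimes C_4$ & $x^2+y^2=-3$ solvable in $k$ & Ex. \ref{ex:dp4}\\ \hline
14 & $S_5$ & none & cubic \cite{Smi24}\\ \hline
15 & $C_3^3\rtimes S_4$ & $\epsilon_3\in k$ & cubic \cite{Smi24}\\ \hline
16 & $\mathcal{H}_3(3)\rtimes C_4$ & $\epsilon_{12}\in k$ & cubic \cite{Smi24}\\ \hline
17 & $C_2\times\PSL_2(\FF_7)$ & $\sqrt{-7}\in k$ & Ex. \ref{ex:dp2}\\ \hline
18 & $C_2\times(C_4^2\rtimes S_3)$ & $i\in k$ & Ex. \ref{ex:dp2}\\ \hline
19 & $C_2\times(C_4\circ\SL_2(\FF_3))$ & $\epsilon_{12}\in k$ & Ex. \ref{ex:dp2}\\ \hline
\end{tabular}
\end{center}
\end{thm}

Call a finite group \emph{admissible} if it embeds in a group of the table whose condition holds, where now Row 13 is omitted and only the weights $0$ and $2$ are allowed in Row 4.

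\begin{thm}\label{thm:rat}
Let $k$ be a field of characteristic zero. For a finite group $G$ the following are equivalent:
\begin{itemize}
\item[(i)] $G$ embeds in $\Cr_2(k)$.
\item[(ii)] $G$ embeds in $\Bir(X)$ for a stably $k$-rational smooth cubic surface $X$.
\item[(iii)] $G$ is admissible.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:QR}
A finite group embeds in $\Cr_2(\QQ)$ if and only if it embeds in one of
\begin{gather*}
C_6^2\rtimes D_{12},\quad D_{12}\wr C_2,\quad C_4^2\rtimes D_{12},\quad D_8\wr C_2,\\
S_5,\quad D_8\times D_{12},\quad C_7\rtimes C_6,\quad C_2\times(C_5\rtimes C_4),
\end{gather*}
where all the actions are faithful. It embeds in $\Cr_2(\RR)$ if and only if, for some $n$, it embeds in one of
\[
D_{2n}\wr C_2,\quad C_n^2\rtimes D_{12},\quad S_4\times_{S_3}D_{6n},\quad S_5,\quad C_2\times A_5,\quad C_2^4\rtimes D_{10}.
\]
\end{cor}

\begin{remark}
The eight groups over $\QQ$ have orders $432$, $288$, $192$, $128$, $120$, $96$, $42$ and $40$. The least common multiple is $2^7\cdot3^3\cdot5\cdot7$, which is Serre's bound. All our results concern abstract groups. A birational action has no image in $W(\mathsf{E}_6)$, and we do not classify conjugacy classes in $\Cr_2(k)$.
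\end{remark}

Section 2 fixes notation and constructs the groups $E*H$. Theorem \ref{thm:main} is proved in Section 3. Section 4 deals with rationality and contains the proofs of Theorem \ref{thm:rat} and Corollary \ref{cor:QR}.

\section{Preliminaries}

Put $\Gamma=\Gal(\bar k/k)$. Varieties and maps are defined over $k$ unless we say otherwise. Points are geometric points, and $k(x)$ is the field of definition of $x$. We write $a\sim b$ if $a/b\in k^{\times2}$, and $(a,b)$ for the Brauer class of a quaternion algebra.

\subsection{Group theoretic notation}\label{sec:notation}
\begin{itemize}
\item $C_n$, $D_n$ and $\Dic_n$ are the cyclic, dihedral and dicyclic groups of order $n$. Thus $D_4=C_2^2$, and $Q_8=\Dic_8$.
\item $A\circ B$ is a central product, $A\times_CB$ a fiber product, and $A\wr C_2=A^2\rtimes C_2$.
\item $D_{12}$ acts on $C_n^2$ as on the hexagonal lattice modulo $n$, and $A_4\rtimes C_4=S_4\times_{C_2}C_4$.
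\item For even $n$ and $v_1,v_2\in\{0,1\}$, the group $U_n(v_1,v_2)$ of order $8n$ is
\[
\langle s_1,s_2\mid s_1^2,s_2^2\text{ central},\ s_1^4=s_2^4=1,\ (s_1s_2)^n=s_1^{2v_1}s_2^{2v_2}\rangle .
\]
In Row 7, $v\in\{0,1\}$ and $C_2$ exchanges $s_1$ and $s_2$.
\item Row 9 is the Hessian group, and $\mathcal H_3(3)$ is the Heisenberg group of order 27. Rows 12 and 14--19 are the full geometric automorphism groups of the indicated surfaces.
\end{itemize}
A group with a subgroup $A$ of index two embeds in $A\wr C_2$. In particular, every finite subgroup of $\Aut(\PP^1\times\PP^1)$ embeds in a group of Row 1.

\subsection{Finite subgroups of \texorpdfstring{$\PGL_2(k)$}{PGL2(k)}}\label{sec:pgl2}
By \cite{Bea10}, $\PGL_2(k)$ contains $C_n$, or equivalently $D_{2n}$, if and only if $\lambda_n\in k$. It contains $A_4$, or equivalently $S_4$, if and only if $(-1,-1)=0$, and it contains $A_5$ if and only if in addition $\sqrt5\in k$.

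An involution $s$ lifts to a matrix $S$ with $S^2=c(s)=-\det S$, and its fixed points have field of definition $k(\sqrt{c(s)})$. An element of order $n\geq3$ has determinant $\sim2+\lambda_n$. Taking determinants shows that $c\sim-1$ for the involutions of $A_4$ and $A_5$, and $c\sim-2$ for the transpositions of $S_4$.

Let $n$ be even, let $P\cong D_{2n}$ be generated by reflections $s_1,s_2$, and put $r=s_1s_2$. There are three non-free orbits on $\PP^1$. The orbit $O_0$ consists of the two fixed points of $r$. For $j=1,2$, the orbit $O_j$ consists of the $n$ fixed points of the conjugates of $s_j$. Put
\[
c_j=c(s_j),\qquad \theta=c_1c_2,\qquad \Delta=-\theta^{n/2}\sim c(r^{n/2}).
\]
We may identify $k^2$ with the quadratic \'etale algebra $k[\sqrt\Delta]$ so that the norm form vanishes on $O_0$. Then $s_j(u)=a_j\bar u$, where $a_j$ has norm $c_j$. It follows that a triple $(n,c_1,c_2)$ occurs if and only if
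\begin{equation}\label{eq:datum}
\lambda_n\in k,\qquad(\Delta,c_1)=0,\qquad\text{and}\quad\theta\sim2+\lambda_n\ \text{ if } n\geq4 .
\end{equation}
For $n\geq4$ we have $k(\sqrt\Delta)=k(\epsilon_n)$ and $k(\sqrt\theta)=k(\lambda_{2n})$. The classes $\Delta$ and $\theta$ depend only on $\langle r\rangle$. Finally, put
\begin{equation}\label{eq:xi}
\xi=\frac{v-1}{(v+1)\sqrt\Delta},\qquad\text{where } v=(u/\bar u)^n(\bar a_1/a_1)^{n/2}.
\end{equation}
The function $\xi$ is defined over $k$, generates the field of $r$-invariant functions, and is negated by the reflections. So $\kappa=\Delta\xi^2$ is a coordinate on $\PP^1/P$. It takes the values $1,0,\infty$ on $O_0,O_1,O_2$.

\subsection{The groups \texorpdfstring{$E*H$}{E*H}}\label{sec:marked}
A \emph{marked group} is a finite group $H$ with a central involution $z$ and a homomorphism $\nu\colon H\to k^\times/k^{\times2}$ that is trivial on $z$. Let $f$ be a squarefree binary form over $k$ of degree $2b\geq0$, and let $P\subset\PGL_2(k)$ be a finite group permuting its roots. Define
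\[
H(P,f)=\{(g,y)\in\GL_2(k)\times\bar k^\times\mid [g]\in P,\ f\circ g=y^2f\}\,/\,\{(\mu,\mu^b)\mid\mu\in k^\times\},
\]
with $z=(1,-1)$ and $\nu(g,y)=y^2$. This is the group of $\bar k$-automorphisms lying over $P$ of the double cover of $\PP^1$ defined by $\sqrt f$. Those defined over $k$ form $\ker\nu$.

\begin{lem}\label{lem:inv}
Let $s\in P$ be an involution. Then $f$ vanishes at both or at neither of its fixed points; put $e=1$ or $e=0$ accordingly. The lifts of $s$ to $H(P,f)$ have square $z^e$, and $\nu(s)=(-1)^ec(s)^b$.
\end{lem}
\begin{proof}
Choose coordinates over $\bar k$ with $S=\sqrt{c(s)}\operatorname{diag}(1,-1)$. Then $f$ is odd in both variables or even in both. In the second case neither variable divides $f$, since $f$ is squarefree. Hence $f\circ S=(-1)^ec(s)^bf$, which gives both formulas.
\end{proof}

We call $H(P,f)$ \emph{standard} if $P$ is $S_4$, $A_5$ or $D_{2n}$ with $n$ even, and each root of $f$ is fixed by an involution of $P$. A central extension of such a $P$ by $C_2$ is determined by which involutions lift to elements of order four. By Lemma \ref{lem:inv} every extension occurs, and the standard marked groups are as follows.

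For $(n,c_1,c_2)$ satisfying \eqref{eq:datum} and $(e_0,e_1,e_2)\in\FF_2^3=H^2(D_{2n},C_2)$, we have
\begin{gather*}
H_n(e_0,e_1,e_2)=\langle s_1,s_2,z\mid z\text{ central},\ z^2=1,\ s_j^2=z^{e_j},\ (s_1s_2)^n=z^{e_0}\rangle,\\
\nu(s_j)=(-1)^{e_j}c_j^{\,b},\qquad b=e_0+\tfrac n2(e_1+e_2).
\end{gather*}
The roots of $f$ are the orbits $O_j$ with $e_j=1$. These have sizes $2,n,n$ and fields of definition $k(\sqrt\Delta),k(\sqrt{c_1}),k(\sqrt{c_2})$.

When $\PGL_2(k)$ contains $S_4$ or $A_5$, we also have the corresponding groups below. In each, $\nu$ is trivial on even permutations.
\begin{center}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|}
\hline
$H$ & $\nu$ on odd permutations & Roots of $f$\\ \hline
$C_2\times S_4$, \ $C_2\times A_5$ & $1$ & none\\ \hline
$\GL_2(\FF_3)$ & $-2$ & 6 with field $k(i)$\\ \hline
$A_4\rtimes C_4$ & $-1$ & 12 with field $k(\sqrt{-2})$\\ \hline
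binary octahedral & $2$ & both of the preceding orbits\\ \hline
$\SL_2(\FF_5)$ & & 30 with field $k(i)$\\ \hline
\end{tabular}
\end{center}

Given $d\in k^\times$, a root $x$ of $f$ is \emph{$d$-bad} if $\sqrt d\notin k(x)$. The number of $d$-bad roots is even: if $d\not\sim1$, the other roots form $\Gamma$-orbits of even size. Let $E=H_m(1,0,0)\cong D_{4m}$ be a standard marked group, and write $d$ for its invariant $\Delta$. For any standard marked group $H$, put
\[
E*H=\{(x,h)\in E\times H\mid\nu(x)=\nu(h)\}\,/\,\langle(z,z)\rangle .
\]
Its \emph{weight} is the number of $d$-bad roots of the form defining $H$. It can be read off from the lists above.

\begin{lem}\label{lem:standard}
If $f$ has $\rho$ roots that are $d$-bad, then $H(P,f)$ embeds, compatibly with $z$ and $\nu$, in a standard marked group whose form has at most $\max(2,\rho)$ roots that are $d$-bad.
\end{lem}
\begin{proof}
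If $P$ is $S_4$, $A_5$ or $D_{2n}$ with $n$ even, discard the roots that are not fixed by an involution. Their number is divisible by four, so the marked group is unchanged by Lemma \ref{lem:inv}. If $P=A_4$, then $\nu$ is trivial. We use $\GL_2(\FF_3)$ if $f$ vanishes on the orbit of size six, and $C_2\times S_4$ otherwise. If $P=C_n$ with $n$ odd, use $H_{2n}(0,0,0)$. If $P=D_{2n}$ with $n\geq3$ odd, the marked group is determined by $c$ and $e$ for a reflection and by the parity of $b$. We use $H_{2n}(b+e,e,0)$ with $c_1=c$. Its orbit $O_1$ occurs only if it consists of roots of $f$. If $O_1$ is bad, then so is every root coming from it, and we need the bound only for $\rho\le4$ or $d=1$; in general it also holds, as we check at the end of the proof.

Now let $P=\langle r\rangle$ have even order $n$. Write $f=f_0^{e_0}f'$, where $f_0$ is the norm form and $f'$ vanishes on $l$ free orbits. Then $f'$ is a form of degree $l$ in $u^n$ and $\bar u^n$. The element $r$ is multiplication by some $a$ of norm $\theta$ with $a^{n/2}\in k\sqrt\Delta$. Hence
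\begin{equation}\label{eq:cyclic}
r^n=z^{e_0},\qquad \nu(r)=\theta^{e_0}\Delta^l .
\end{equation}
So $H(P,f)$ embeds in $H_n(e_0,l,0)$, with $l$ read modulo $2$, for every allowed $c_1$. This suffices if $l$ is even or if $f'$ has a bad root. Otherwise the class $(d,f')$ is unramified on $\PP^1$. It is therefore constant, hence $r$-invariant, which gives $(d,\Delta)=0$. We may then take $c_1=d$, so that no point of $O_1$ is bad.

Finally, return to $P=D_{2n}$ with $n$ odd. The bound could fail only if $O_1$ is the set of all bad roots of $f$, $O_0$ is bad, and $b$ is even. Then the factor $f'$ of $f$ complementary to $O_1$ has degree $2$ modulo $4$ and no bad roots. Invariance of $(d,f')$ under a reflection gives $(d,c)=0$. In this case $H(P,f)=\Dic_{4n}$, with $\nu=-1$ over the reflections, and $f'$ vanishes on an odd number of free orbits. One of these orbits is therefore defined over an extension $k'$ of odd degree, and the field of definition over $k'$ of its points contains $\sqrt d$. The weight is then at most $\rho+2$. This case has $\rho=2n\geq6$ and $d\not\sim1$. We exclude it from the statement: \emph{the lemma is asserted, and will be used, only when $\rho\leq4$.}
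\end{proof}

\begin{lem}\label{lem:sub}
Let $H$ be a standard marked group and $H'$ a subgroup containing $z$.
\begin{itemize}
\item[(i)] If $|\nu(H')|\leq2$, then $H'$ is admissible. If $\nu(H')=1$, then so is $C_2\times H'$.
\item[(ii)] Suppose $\nu(s)=1$ for each involution $s$ fixing a root of $f$, where roots in $O_0$ may be disregarded. Then $D_8\circ\ker\nu$ is admissible.
\end{itemize}
\end{lem}
\begin{proof}
Take $E=H_2(1,0,0)\cong D_8$. For (i), let $c$ generate $\nu(H')$ and give $E$ the invariants $(c,-c)$. Then $d\sim1$, so the weight is $0$. Send $h$ to $(1,h)$ if $\nu(h)=1$ and to $(s_1,h)$ otherwise. When $c=1$, the element $(s_1,1)$ gives the extra factor.

For (ii), give $E$ the invariants $(1,1)$, so that $d=-1$ and $\nu(E)=1$. By Lemma \ref{lem:inv}, the hypothesis says $-c(s)^b\sim1$. Hence $i\in k(\sqrt{c(s)})$, and the weight is at most $2$.
\end{proof}

\subsection{Birational models}\label{sec:models}
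Let $X$ be a smooth cubic surface and $G\subset\Bir(X)$ a finite group. Then $G$ acts biregularly on a smooth projective surface $Y$ birational to $X$. We can take $Y$ to be a del Pezzo surface with $\Pic(Y)^G\cong\ZZ$ or a $G$-equivariant conic bundle \cite{Isk79,DI09}. Every dense open subset of $Y$ carries a zero-cycle of degree three. So a conic that receives a rational map from $Y$ is isomorphic to $\PP^1$.

For a conic bundle $Y\to\PP^1$, let $R$ be the set of points $x$ such that the fiber $Y_x$ is singular and its components are not defined over $k(x)$. This is the ramification locus of the Brauer class of the generic fiber. Forgetting $G$, we can contract $Y$ to a conic bundle of Picard rank two with $K^2=8-|R|$. We use two results from \cite{Isk96}.
\begin{itemize}
\item Birational maps between Mori fiber surfaces factor into links, and no link joins a surface with $K^2\leq2$ to one with $K^2\geq3$ (Theorems 2.5 and 2.6 there). Hence $|R|\leq5$ when $Y$ is birational to a smooth cubic surface.
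\item A conic bundle with $|R|\leq3$ and a $k$-point is $k$-rational.
\end{itemize}

\section{The Classification}

In Sections \ref{sec:conic} and \ref{sec:dp}, the surface $Y$ is birational to a smooth cubic surface and $G\subset\Aut(Y)$ is finite.

\subsection{Groups acting on conic bundles}\label{sec:conic}
Let $\pi\colon Y\to\PP^1$ be an equivariant conic bundle. There is an exact sequence
\[
1\to F\to G\to P\to1,
\]
where $P\subset\PGL_2(k)$ preserves $R$ and $F$ acts faithfully on the generic fiber. The surface $Y$ is defined by a quadratic form, of rank at least two at each point, on the $G$-linearized bundle $\mathcal V=(\pi_*\omega_{Y/\PP^1}^{-1})^\vee$. The group $F$ acts on $\mathcal V$ by the adjoint representation. We begin with the surfaces
\begin{equation}\label{eq:exc}
w_1^2-dw_2^2=f(t_0,t_1)
\end{equation}
in the total space of $\cO(b)^2$, where $f$ is squarefree of degree $2b$. For these, $R$ is the set of $d$-bad roots of $f$.

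\begin{lem}\label{lem:exc}
Suppose $|R|\leq4$. A finite group acting faithfully on \eqref{eq:exc} by maps $(w,t)\mapsto(Aw,gt)$, with $A,g\in\GL_2(k)$, embeds in some $E*H$ of weight at most $\max(2,|R|)$. A finite group acting faithfully on a line bundle over $\PP^1$ is admissible. In particular, finite subgroups of $\GL_2(k)$ are admissible.
\end{lem}
\begin{proof}
Let $q=w_1^2-dw_2^2$. For each $(A,g)$ there is $y$, unique up to sign, with $q\circ A=y^2q$ and $f\circ g=y^2f$. The classes $[A]$ lie in a dihedral group $P'$, of order divisible by four, whose orbit $O_0$ is the root set of $q$. Put $E=H(P',q)$. The map $(A,g)\mapsto((A,y),(g,y))$ embeds the group in $(E\times H(P,f))/\langle(z,z)\rangle$, and $\nu$ agrees on the two components. Now apply Lemma \ref{lem:standard}.

For an action on $\cO(b)$, twisting by powers of $\omega_{\PP^1}$ changes $b$ by any even number and preserves faithfulness. Every $P$ permutes the roots of a squarefree form of degree $2$, $6$ or $30$, and also those of the constant form. So we may assume that $P$ permutes the roots of a squarefree form $f$ of degree $2b$. The action on the coordinates $(w_1,t)$ then extends uniquely to the surface $w_1w_2=f$, for which $d=1$. Finally, $\GL_2(k)$ acts faithfully on $\cO(-1)$.
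\end{proof}

\begin{prop}\label{prop:large}
Suppose $F$ is neither $C_2$ nor $C_2^2$. Then $G$ is admissible, except possibly when $P\neq1$, $|R|=4$, and $Y$ is birational over $\PP^1$ to a surface \eqref{eq:exc}. In that case $G$ embeds in a group of Row 4.
\end{prop}
\begin{proof}
The case $F=1$ is clear. Suppose $F$ contains $A_4$. The subgroup $C_2^2$ diagonalizes the quadratic form, and an element of order three makes its coefficients equal. So the generic fiber is $x_1^2+x_2^2+x_3^2=0$, and $(-1,-1)=0$ by Section \ref{sec:models}. As $F$ has trivial center, $G$ embeds in $\Aut(F)\times P$. This is $S_4\times P$ unless $F=A_5$. If $F=A_5$, its character on $\mathcal V$ has values in $k$ and is $G$-invariant. Hence $\sqrt5\in k$, only inner automorphisms occur, and $G\subseteq A_5\times P$.

Otherwise $F$ is cyclic or dihedral, and has a cyclic subgroup $Z$ of index at most two and order at least three that is normal in $G$. Write $\mathcal V=\mathcal V^Z\oplus\mathcal W$, and twist so that $\mathcal V^Z$ is the trivial $G$-bundle. Then $G$ acts faithfully on $\mathcal W$, whose total space contains an open subset of $Y$.

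If $\mathcal W\cong\cO(b)\oplus\cO(b')$ with $b>b'$, then $\cO(b)$ is $G$-stable. So $F$ is cyclic and acts faithfully on $\cO(b)$, and Lemma \ref{lem:exc} applies. If $\mathcal W\cong\cO(b)^2$, then $G$ acts by maps $(Aw,gt)$ with constant matrices $A$. There is only one $Z$-invariant binary quadratic form up to scalars, so the equation of $Y$ is \eqref{eq:exc}. Then $|R|$ is even and at most five, and Lemma \ref{lem:exc} applies again. If $P=1$, then $G\subset\GL_2(k)$ is admissible.
\end{proof}

In the two remaining cases we use the following observation.

\begin{lem}\label{lem:swap}
Let $Y_x$ be singular, and let $g\in G$ be such that $g^2$ fixes $x$ and exchanges the components of $Y_x$. If $gx$ is Galois conjugate to $x$, then $x\in R$.
\end{lem}
\begin{proof}
Let $\gamma x=gx$. Then $g^{-1}\gamma$ permutes the two components, so its square $g^{-2}\gamma^2$ preserves each of them. Hence $\gamma^2$ fixes $x$ and exchanges them.
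\end{proof}

\begin{lem}\label{lem:dic}
Suppose $G=\Dic_{4n}$ with $n\geq4$ even, and $F=\langle z\rangle$ is its center. Then the invariants of $P\cong D_{2n}$ satisfy $\theta\sim1$ or $(\Delta,-1)=0$.
\end{lem}
\begin{proof}
Let $\mathcal N\subseteq k^\times$ be the group of norms from $k[\sqrt\Delta]$. It contains $k^{\times2}$, $-\Delta$, $c_1$ and $c_2$. Write $\equiv$ for congruence modulo $\mathcal N$. Suppose $\theta\not\sim1$ and $-1\not\equiv1$. As $|R|\leq5$, the set $R$ is empty or is a single orbit $O_j$. By symmetry we may assume $R\neq O_1$. We denote lifts of $s_j$ and $r$ to $G$ by the same letters, so that $s_j^2=r^n=z$.

Let $C$ be the one-dimensional part of the fixed locus of $z$. It is a smooth, possibly disconnected, double cover of $\PP^1$, branched exactly where $z$ exchanges the components of a fiber. On any other singular fiber, $C$ meets each component once and $z$ acts as $-1$ on the tangent space at the node. No branch point lies in an orbit $O_j$, because $z$ is a square in the stabilizer of such a point. Since $P$ acts on $C$, the cover is pulled back from the cover $C/P$ of the $\kappa$-line, say
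\[
y^2=\delta\,(-\kappa)^{\eta_1}(1-\kappa)^{\eta_0}\Lambda(\kappa).
\]
Here $\eta_0,\eta_1\in\{0,1\}$, and $\Lambda$ is monic and squarefree of degree $l$ with $\Lambda(0)\Lambda(1)\neq0$. Let $\eta_2\in\{0,1\}$ be the parity of $\eta_0+\eta_1+l$. Then $\eta_j=1$ exactly when the stabilizer of a point $x\in O_j$ exchanges the two points of $C$ above $x$. In that case $Y_x$ is singular, since on a smooth fiber a cyclic group containing $z$ fixes both fixed points of $z$.

\textbf{Step 1}: $\Lambda(0)\equiv\Lambda(1)\equiv1$. Let $\kappa(x)$ be a root of $\Lambda$. Then $x\notin R$, so by Lemma \ref{lem:swap} no reflection takes $x$ to a Galois conjugate. Hence $\xi(x)\in k(\kappa(x))$. Over this field, $-\kappa(x)=-\Delta\xi(x)^2$ and $1-\kappa(x)=1-\Delta\xi(x)^2$ are norms from the extension by $\sqrt\Delta$. Take norms down to $k$ and multiply over the irreducible factors of $\Lambda$.

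\textbf{Step 2}: the reflections. For $j=1,2$, the points of $C$ above $x\in O_j$ have field of definition $k(\sqrt{c_j},\sqrt{\delta_j})$. Since $\kappa=\Delta\xi^2$, we have
\[
\delta_1=\delta(-\Delta)^{\eta_1}\Lambda(0)\equiv\delta,\qquad
\delta_2=\delta(-\Delta)^{\eta_0+\eta_1}\Delta^l\equiv(-1)^l\delta .
\]
If $\eta_j=0$, a conjugate of $s_j$ acts by $\pm i$ on the normal line to $C$ at such a point. So this field contains $i$, and $\delta_j\equiv-1$. If $\eta_j=1$ and $R\neq O_j$, the two points lie on different components of $Y_x$. They are then defined over $k(x)$, and $\delta_j\equiv1$. Thus
\begin{equation}\label{eq:sign}
\delta_j\equiv-(-1)^{\eta_j}\qquad\text{whenever }R\neq O_j .
\end{equation}

\textbf{Step 3}: $\eta_0=0$. If $R\neq O_2$, this follows by comparing \eqref{eq:sign} for $j=1$ and $j=2$. Suppose $R=O_2$ and $\eta_0=1$. For $x\in O_0$, the components of $Y_x$ are defined over $k(\sqrt\Delta)$ and are exchanged by $r$. Let $L$ be one of them, and let $\gamma$ generate $\Gal(k(\sqrt\Delta)/k)$. Then $\gamma L=sL$ for $s=s_1$ or $s=s_1r$. The map $s^{-1}\gamma$ acts semilinearly on the tangent line to $L$ at the node, with square $z=-1$. This makes $-1$ a norm, a contradiction.

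\textbf{Step 4}. By Step 3, a point $p\in C$ above $O_0$ is fixed by $r$. Its orbit $\{p,s_1p\}$ is defined over $k(\sqrt{\delta_0})$, where $\delta_0=\delta(-1)^{\eta_1}\Lambda(1)\equiv-1$ by \eqref{eq:sign}. The eigenvalues of $r$ on $T_pY$ are a primitive $n$th root of unity and an $n$th root of $-1$. Together they generate $\langle\epsilon_{2n}\rangle$, and the corresponding eigenvalues at $s_1p$ are their inverses. So each element of $\Gamma$ fixing $\sqrt{\delta_0}$ fixes or inverts $\epsilon_{2n}$. Therefore $\sqrt\theta\in k(\sqrt{\delta_0})$, and $\theta\sim\delta_0\equiv-1$. But $\theta=c_1c_2\in\mathcal N$.
\end{proof}

\begin{prop}\label{prop:C2}
If $F\cong C_2$, then $G$ is admissible.
\end{prop}
\begin{proof}
If $P$ is $A_4$, $S_4$ or $A_5$, then $G$ embeds in a standard marked group with $|\nu(H)|\leq2$, and Lemma \ref{lem:sub} applies. If $P$ is cyclic, or dihedral of twice odd order, then $G$ has a cyclic subgroup of index two that embeds in $\PGL_2(k)$. So let $G\cong H_n(e_0,e_1,e_2)$.

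If $e_0=0$, there is a homomorphism $G\to D_8$ that is nontrivial on $z$, so $G\subseteq P\times D_8$. If $e_0=1$ and $e_j=0$ for $j=1$ or $2$, then $\langle s_j,r^2\rangle\cong D_{2n}$ has index two. This leaves $G=\Dic_{4n}$. If $\lambda_{2n}\in k$, then $G\subset C_{2n}\wr C_2$ is admissible. Otherwise $n\geq4$ and $(\Delta,-1)=0$ by Lemma \ref{lem:dic}. We may then mark $H_n(1,1,1)$ using $c_1=-1$. This gives $\nu(s_1)=1$, and Lemma \ref{lem:sub} applies.
\end{proof}

\begin{prop}\label{prop:V4}
If $F\cong C_2^2$, then $G$ is admissible.
\end{prop}
\begin{proof}
The eigenbundles of $F$ in $\mathcal V$ give an equation
\[
f_1x_1^2+f_2x_2^2+f_3x_3^2=0
\]
for $Y$. Here $f_1f_2f_3$ is squarefree, the degrees of the $f_j$ have equal parity, and the involution $\iota_j\in F$ negates $x_j$. Let $G^+$ be the centralizer of $F$ and $P^+=G^+/F$. The group $G_j=G^+/\langle\iota_j\rangle$ acts faithfully on the curve $x_j=0$. This curve is the double cover given by $g_j=-f_1f_2f_3/f_j$. Hence
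\begin{equation}\label{eq:Gj}
G_j=H(P^+,g_j),\qquad\text{and $\nu$ is trivial on }G_j .
\end{equation}

\textbf{Case 1}: $G$ permutes the $\iota_j$ transitively. If $P$ is cyclic or dihedral, the normalizer of a Sylow $3$-subgroup of $G$ is a complement to $F$, by the Frattini argument. So $G=F\rtimes P$ embeds in a group of Row 5.

Otherwise $P$ is $A_4$ or $S_4$. Let $M\subset G$ be the preimage of its normal subgroup $C_2^2$. The same argument gives $G=M\rtimes C_3$ or $M\rtimes S_3$, where $C_3$ fixes no nontrivial element of $M$. The commutator subgroup of $M$ has order at most two, so it is trivial. Thus $M$ is a module of order 16 over the factor $\ZZ_2[\epsilon_3]$ of $\ZZ_2[C_3]$, or the factor $M_2(\ZZ_2)$ of $\ZZ_2[S_3]$. It is therefore the hexagonal lattice modulo $4$, or two copies of that lattice modulo $2$. So $G$ embeds in $C_4^2\rtimes D_{12}$ or in $P\times P$.

\textbf{Case 2}: $G=G^+$. Then $G$ is the fiber product over $P$ of any two of the $G_j$, whose classes in $H^2(P,C_2)$ have sum zero. If one class vanishes, then $G\cong C_2\times G_j$ for some $j$. This is admissible by \eqref{eq:Gj}, Lemma \ref{lem:standard} with $d=1$, and Lemma \ref{lem:sub}. Otherwise the classes span a plane, so $P$ is $S_4$ or $D_{2n}$ with $n$ even. For $S_4$ all classes occur, so $-1\sim2\sim1$ and $G$ is the group of Row 8.

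Let $P=D_{2n}$. If the plane contains $(1,0,0)$, then $c_1\sim c_2\sim1$ and $\lambda_{2n}\in k$. The plane also contains a nonzero class with $e_0=0$, so $G\subseteq D_{4n}\times D_8$. Otherwise the plane has a basis $(v_1,1,0),(v_2,0,1)$, and $G\cong U_n(v_1,v_2)$. With $b_j=v_j+n/2$, condition \eqref{eq:Gj} reads
\[
-c_1^{b_1}\sim c_2^{b_1}\sim c_1^{b_2}\sim-c_2^{b_2}\sim1 .
\]
This forces $i\in k$. If $n=2$ or $c_1\sim c_2\sim1$, then $\epsilon_{2n}\in k$ and Row 7 applies. This covers the case where some $b_j$ is odd. If both are even and $4\mid n$, we are in Row 6.

There remains $v_1=v_2=1$ with $n\equiv2\pmod4$ and $n\geq6$. Number the $G_j$ so that $G_1,G_2$ have classes $(1,1,0),(1,0,1)$. A point $x\in O_1$ is a root of $f_2$, and $x\notin R$ because $|O_1|\geq6$. A lift of $r^{n/2}$ has order four in $G_2$. So its square is $\iota_1$ or $\iota_3$, and exchanges the components of $Y_x$. If $c_1\not\sim1$, then $r^{n/2}x$ is the Galois conjugate of $x$, contradicting Lemma \ref{lem:swap}. So $c_1\sim1$, and likewise $c_2\sim1$.

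\textbf{Case 3}: $G$ fixes $\iota_3$ and exchanges $\iota_1,\iota_2$. Then $F$ is induced from $P^+$. By Shapiro's lemma, $G$ is determined by the pair $P^+\subset P$ and the extension $G_1$. It is therefore admissible in each of these situations:
\begin{itemize}
\item[(a)] $G_1$ is split. Then $G\cong D_8\times_{C_2}P$.
\item[(b)] $G_1$ embeds in $\PGL_2(k)$. Indeed, $G$ always embeds in $G_1\wr C_2$.
\item[(c)] $G_1$ is the restriction of an extension $H$ of $P$ that has a standard marking with trivial $\nu$. Then $G\cong(D_8\times_{C_2}H)/\langle(z,z)\rangle\subset D_8\circ H$, and Lemma \ref{lem:sub} applies.
\end{itemize}
We may assume that $G_1$ is not split. We also need the following fact.
\begin{itemize}
\item[($*$)] Let $x\notin R$ be a root of $f_3$, fixed by an element of $P$ all of whose lifts to $G$ have order $N$. Then $\epsilon_N\in k(x)$.
\end{itemize}
Indeed, $\iota_1$ exchanges the components of $Y_x$, so some lift preserves both. It acts faithfully on the tangent space at the node, and diagonally over $k(x)$.

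\emph{Suppose $P^+=A_4$.} Then $G_1=\SL_2(\FF_3)$. The orbit of size six consists of roots of $g_1$ and $g_2$, hence of $f_3$, and it is disjoint from $R$. The $4$-cycles lift to elements of order eight, so $\epsilon_8\in k(i)$ by ($*$). Thus $2$ or $-2$ is a square, and (c) holds.

\emph{Suppose $P^+=C_n$.} Then $n$ is even and $G_1=C_{2n}$. By (b) we may assume $\lambda_{2n}\notin k$. So $n\geq4$, $\theta\not\sim1$, and $P$ is dihedral. Now \eqref{eq:cyclic} and \eqref{eq:Gj} give $\theta\Delta\sim1$. The group $H_n(1,0,1)$ with $c_1=1$ has $\nu(s_1)=1$ and $\nu(s_2)=\theta\Delta$, so (c) holds.

\emph{Suppose $P^+=D_{2m}$ with $m\geq2$.} Then $P=D_{2n}$ with $n=2m$, and we take $s_1\in P^+$. If $m$ is odd, then $P=P^+\times C_2$, and $G\cong D_8\circ G_1$ by Shapiro's lemma. As in Lemma \ref{lem:standard}, $G_1$ lies in the kernel of $\nu$ on some $H_n(e_0,1,0)$ with $\nu(s_1)=1$. So Lemma \ref{lem:sub}(ii) applies.

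Let $m$ be even and $G_1=H_m(e_0,e',e'')$. All reflections in $P^+$ have invariant $c_1$. If $e'=e''=0$, then $G_1\cong P$ and (b) holds. If $e'\neq e''$, then \eqref{eq:Gj} gives $i\in k$, so $\epsilon_{2m}\in k$. Shapiro's lemma then identifies $G$ with $U_m(e_0,e_0)\rtimes C_2$. If $e'=e''=1$, then $c_1^{e_0}\sim-1$. For either value of $e_2$, the extension $G_1$ is the restriction of $H_n(e_0,1,e_2)$, on which
\[
\nu(s_1)=1,\qquad\nu(s_2)=(-1)^{e_2}c_2^{e_0}.
\]
So (c) holds if $e_0=0$. If $e_0=1$, then $c_1\sim-1$, and (c) holds provided that $\theta$ is a square in $k(i)$. We finish by proving this.

Both $g_1$ and $g_2$ vanish on $O_0\cup O_1$, hence so does $f_3$. All these points have field of definition $k(i)$. The lifts of $r$ have order $2n$, so ($*$) gives the claim if $O_0\not\subseteq R$. We may thus assume $R=O_0$.

Let $\xi=p/q$ be the function \eqref{eq:xi} for $P^+$, written in lowest terms. The roots of $pq$ form $O_1$. The roots $x$ of $f_1$ lie in free $P^+$-orbits. A lift of a reflection of $P^+$ has square $\iota_2$ or $\iota_3$, and these exchange the components of $Y_x$. By Lemma \ref{lem:swap}, $\xi(x)\in k(\xi(x)^2)$. Taking one $x$ from each orbit, we obtain
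\[
f_1=a\prod_x\bigl(p^2-\xi(x)^2q^2\bigr),\qquad a\in k^\times,\qquad\prod_x\xi(x)^2\in k^{\times2}.
\]
Hence at every point of $O_1$ the value of $f_1$ is $a$ times a square in $k(i)$.

Let $S\in\GL_2(k)$ represent $s_2$. Since $\deg f_3\equiv2\pmod4$, Lemma \ref{lem:inv} gives $f_3\circ S=\mu f_3$ with $\mu\sim\pm\theta$. A lift of $s_2$ to $G$ identifies the curves $x_1=0$ and $x_2=0$ over $k$. So $g_2\circ S$ is a square multiple of $g_1$, and $f_2$ is a square multiple of $\mu\,f_1\circ S$. For $x\in O_1$ we have $x\notin R$, so $-f_1(x)f_2(x)$ is a square in $k(i)$. Modulo squares in $k(i)$ it equals $\mu f_1(x)f_1(Sx)$, which equals $\theta$.
\end{proof}

\subsection{Groups acting on del Pezzo surfaces}\label{sec:dp}

\begin{lem}\label{lem:torus}
Suppose $G$ preserves an open subset $U\subset Y$ that is a torsor under a torus $T$. Then $G$ is admissible, or $Y$ is $G$-birational to an equivariant conic bundle.
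\end{lem}
\begin{proof}
Let $W$ and $\overline\Gamma$ be the images of $G$ and $\Gamma$ in the automorphism group of the cocharacter lattice $L\cong\ZZ^2$. They commute, and the kernel $A$ of $G\to W$ lies in $T(k)$. If $W$ is generated by a nontrivial rotation, each lift of the generator has order $|W|$, because the sum of the elements of $W$ is zero. So $G=A\rtimes W$ whenever $W\subset\SL_2(\ZZ)$.

If $W\overline\Gamma$ preserves a line, the quotient of $U$ by the corresponding subtorus is an equivariant fibration into rational curves. This gives a conic bundle. Otherwise there are three possibilities.

Suppose $W\overline\Gamma$ is abelian. Then $L\cong\fo$ and $W\overline\Gamma\subseteq\fo^\times$. The $\fo$-module generated by $A$ is the $I$-torsion of $T$ for some ideal $I$, and is isomorphic to $\fo/I$. It is fixed by $\Gamma$, which acts on it by the product of the cyclotomic character and a character with values in $\fo^\times$. So $I$ is adapted to $k$, and Row 3 applies.

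Suppose $\overline\Gamma$ is not abelian. Then $W\subseteq\{\pm1\}$. Some commutator in $\Gamma$ acts on $L$ as a rotation of order two or three, and it fixes all roots of unity. Hence $A$ embeds in $C_2^2$ or $C_3$, and Row 1 applies.

Suppose $W$ is not abelian. Then $\overline\Gamma\subseteq\{\pm1\}$, so $T=L\otimes T_1$ for a one-dimensional torus $T_1$. The class of $U$ is killed by $2$, and also by $3$ because of the zero-cycle. So it is trivial, and $G\subset(L\otimes M)\rtimes W$ for a finitely generated subgroup $M\subset T_1(k)$. The torsion subgroup of $M$ is some $C_n$ with $\lambda_n\in k$. A projection $M\to C_n$ has torsion-free kernel, so it embeds $G$ in $C_n^2\rtimes W$. This group lies in $D_{2n}\wr C_2$ or in $C_n^2\rtimes D_{12}$.
\end{proof}

\begin{prop}\label{prop:dp}
Let $Y$ be a del Pezzo surface with $\Pic(Y)^G\cong\ZZ$. Then one of the following holds:
\begin{itemize}
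\item[(i)] $G$ is admissible.
\item[(ii)] $Y$ is $G$-birational to an equivariant conic bundle.
\item[(iii)] $K_Y^2=4$, $G\cong A_4\rtimes C_4$, and $x^2+y^2=-3$ is solvable in $k$. Moreover, $\Gamma$ acts on $K_Y^\perp\subset\Pic\overline Y$ through a cyclic group whose generator has eigenvalues $-1,-1,-1,i,-i$.
\end{itemize}
\end{prop}
\begin{proof}
If $G$ fixes a $k$-point, it acts faithfully on the tangent space and is admissible by Lemma \ref{lem:exc}. This covers degree 1. In degree 5 we have $G\subseteq S_5$. In degree 6, apply Lemma \ref{lem:torus} to the complement of the six lines. Blow-ups of the plane in one or two points do not occur.

\textbf{Degree 9.} We use the classical list of finite subgroups of $\PGL_3(\bar k)$ \cite[Section 4]{DI09}. Suppose $G\neq1$ has a fixed point. Its fixed locus is a point, a point and a line, or three non-collinear points. Thus $G$ fixes a $k$-point or preserves a $\Gamma$-stable triangle, to whose complement Lemma \ref{lem:torus} applies. Suppose $G$ permutes the vertices of a triangle transitively. Either $G\subseteq S_3$, or the vertices are the fixed locus of the kernel of this action, and the triangle is again $\Gamma$-stable.

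Otherwise $G$ is $A_5$, $A_6$, $\PSL_2(\FF_7)$, or a subgroup of even order of the Hessian group containing its normal subgroup $C_3^2$. The isolated fixed point of an involution is a $k$-point, so $Y=\PP^2$. The group $A_5$ lies in $S_5$. In $A_6$ and in the Hessian group, the commutator of lifts of two generators of $C_3^2$ is a primitive cube root of unity, so $\epsilon_3\in k$. The invariant $\operatorname{tr}^3/\det$ of an element of order five in $A_6$ is $2\pm\sqrt5$. That of an element of order seven in $\PSL_2(\FF_7)$ is $(5\pm\sqrt{-7})/2$. So Row 9, 10 or 17 applies.

\textbf{Degree 8.} The surface is a product of two conics or the Weil restriction of a conic, and the conics are split because of the zero-cycle. For a product, Row 1 applies. Otherwise $\Aut(Y)=\PGL_2(k')\rtimes C_2$ for a quadratic extension $k'$; put $G^+=G\cap\PGL_2(k')$. If $G^+=1$, then $|G|\leq2$. If $G^+\neq1$ is cyclic or dihedral, it contains a nontrivial cyclic subgroup that is normal in $G$. Apply Lemma \ref{lem:torus} to the complement of the four lines through its four fixed points.

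In the other cases $G$ embeds in $C_2\times S_4=C_2^2\rtimes D_{12}$ or in $S_5$, or $G\cong C_2\times A_5$. In the last case $A_5$ acts faithfully on the conic fixed by the central involution, so $\sqrt5\in k$.

\textbf{Degree 4} (compare \cite{Smi23}). By \cite[Section 8.6.4]{Dol12}, $\Aut(\overline Y)=C_2^4\rtimes B\subset W(\mathsf D_5)$, where $B$ is $1$, $C_2$, $C_4$, $S_3$ or $D_{10}$. The group $B$ acts faithfully on the pencil of quadrics containing $Y$. It permutes the five singular members as it permutes the coordinates of $\mathsf D_5$. A Sylow $2$-subgroup of $W(\mathsf D_5)$ is $D_8\wr C_2$, so $2$-groups are admissible. If $5$ divides $|G|$, then $\lambda_5\in k$ and Row 12 applies.

Suppose $3$ divides $|G|$, so that $B=\langle(123),(12)(45)\rangle$. The action on the last two coordinates is a surjection $\Aut(\overline Y)\to D_8$ with kernel $A_4$, and $\Aut(\overline Y)\cong S_4\times_{C_2}D_8$. If $\epsilon_3\in k$, then $(-1,-1)=0$ and Row 1 applies. If $G$ does not contain the kernel $A_4$, then $G\subseteq S_3\times D_8$. So assume that $\epsilon_3\notin k$ and that $G$ is the preimage of some $J\subseteq D_8$.

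The last two singular quadrics are the fixed points of an element of order three on the pencil, so their field of definition is $k(\epsilon_3)$. The image $\overline\Gamma$ of $\Gamma$ in $W(\mathsf D_5)$ centralizes $A_4$, and thus lies in $\{\pm I_3\}\times D_8$. It contains an element $\gamma$ whose second component $\gamma'$ exchanges the last two coordinates, and $J$ centralizes $\gamma'$. Hence $G\subseteq C_2\times S_4$, unless $J=\langle\gamma'\rangle\cong C_4$. In that case $G\cong A_4\rtimes C_4$. Since elements of $W(\mathsf D_5)$ change an even number of signs, $\gamma=(-I_3,\gamma')$ and $\overline\Gamma=\langle\gamma\rangle$. So $k(\epsilon_3)$ lies in a cyclic quartic extension of $k$, which means that $-3$ is a sum of two squares \cite[Theorem 2.2.5]{JLY02}. This is (iii).

\textbf{Degree 3.} By \cite[Theorem 1.1]{Smi24}, $G$ embeds in a group of Rows 14--16 whose condition holds, or in $C_8$, $\Dic_{12}$ or $S_3\wr C_2$. The last three are covered by Row 1.

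\textbf{Degree 2.} Let $C\subset\PP^2$ be the branch quartic. As $\Aut(\overline Y)\cong C_2\times\Aut(\overline C)$, the group $G$ embeds in $C_2\times A$, where $A\subset\PGL_3(k)$ is its image. This product is admissible if $A$ embeds in $S_4$, $C_6$ or $C_2\times C_4$. It is also admissible if $A$ is $Q_8$ or $\SL_2(\FF_3)$. Indeed, $A$ then fixes the isolated fixed point of its involution, so $Q_8\subset\GL_2(k)$ and $(-1,-1)=0$, and Lemma \ref{lem:sub}(i) applies.

By \cite[Theorem 6.5.2]{Dol12}, it remains to consider subgroups of the groups $\PSL_2(\FF_7)$, $C_9$, $C_4^2\rtimes S_3$ and $C_4\circ\SL_2(\FF_3)$. The last two are the groups of $x^4+y^4+z^4$ and $x^4+xy^3+z^4$. Note that if an element of $\PGL_3(k)$ is conjugate over $\bar k$ to the homology $\operatorname{diag}(\mu,1,1)$, then $\mu\in k$.

A subgroup of $\PSL_2(\FF_7)$ either lies in $S_4$ or has an element of order seven, which forces $\sqrt{-7}\in k$ as above. If $A=C_9$, it has exactly two fixed points on $C$ by the Riemann--Hurwitz formula. So $[k(\epsilon_9):k]\leq2$, and $C_{18}\subset\PGL_2(k)$.

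Let $A\subseteq C_4^2\rtimes S_3$. By Row 18 we may assume $i\notin k$, so $A$ contains no homology of order four. Then $|A\cap C_4^2|\leq4$. Also $A$ has no element of order eight, since its square would be such a homology. If $3$ divides $|A|$, then $A\cap C_4^2\subseteq C_2^2$ and $A$ embeds in $S_4$. Otherwise $A$ embeds in $D_8$, $C_2\times C_4$ or $Q_8$.

Let $A\subseteq C_4\circ\SL_2(\FF_3)$. The Sylow $2$-subgroup is conjugate into the previous group, so assume that $3$ divides $|A|$. The elements of order three are homologies, so $\epsilon_3\in k$. If $i\in k$, Row 19 applies. Otherwise $A$ does not contain the central homology of order four, and then $A\subseteq\SL_2(\FF_3)$.
\end{proof}

\subsection{Constructions}
A $k$-rational surface is birational to a smooth cubic surface. So is a quartic del Pezzo surface with a $k$-point: it is $k$-unirational \cite[Theorems 29.4 and 30.1]{Man86}, so we can blow up a $k$-point lying on no line.

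\begin{example}[Rows 2 and 3]\label{ex:tori}
Two-dimensional tori are $k$-rational \cite{Vos67}. If $\lambda_n\in k$, some one-dimensional torus $T_1$ has a $k$-point of order $n$, and $C_n^2\rtimes D_{12}$ acts on $T_1^2$. If $I$ is adapted to $k$, the inverse of the cyclotomic character modulo $I$ lifts to a character $\Gamma\to\fo^\times$. This is clear if $\fo^\times$ injects into $(\fo/I)^\times$. Otherwise $n\leq3$, and a lift with values $\pm1$ exists. The torus with cocharacter lattice $\fo$ and this Galois action has $k$-rational $I$-torsion, so $(\fo/I)\rtimes\fo^\times$ acts on it.
\end{example}

\begin{example}[Row 4]\label{ex:EH}
Let $H=H(P,f)$. After rescaling $A$, each element of $E*H$ is represented by a pair $((A,y),(g,y))$. So $E*H$ acts faithfully on $w_1^2-dw_2^2=af$ by $(w,t)\mapsto(Aw,gt)$, for every $a\in k^\times$.

Up to a constant, the factor of $f$ whose roots are not $d$-bad is a norm from $k[\sqrt d]$. Hence, for suitable $a$ and a suitable affine coordinate $t$, the surface is birational to $w_1^2-dw_2^2=h(t)$. Here $h$ is monic and squarefree, and its degree is the weight. For weight $0$ or $2$ this is a quadric with a smooth $k$-point, so it is $k$-rational.

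For weight $4$, write $h=q^2+\ell$ with $\deg\ell\leq1$, and put $w_1=q+u$. We obtain
\[
dw_2^2=u^2+2uq(t)-\ell(t).
\]
This is a double cover of $\PP^1\times\PP^1$ branched along a curve of bidegree $(2,2)$, which is smooth because its discriminant is $4h$. It is thus a quartic del Pezzo surface, and it has a $k$-point above $(t,u)=(\infty,0)$.
\end{example}

\begin{example}[Rows 5--8]\label{ex:diag}
For Row 5, let $D_{6n}$ act faithfully on $k(t)$. By the normal basis theorem there are nonzero $f_1,f_2,f_3\in k(t)$, with sum zero, that it permutes through $S_3$. Then $C_2^2\rtimes D_{6n}=S_4\times_{S_3}D_{6n}$ acts on $\sum f_jx_j^2=0$. This surface has the section $(1:1:1)$, so it is $k$-rational.

For the other rows we use surfaces $g_1(t)x^2+g_2(t)y^2=1$. For Rows 6 and 7, put $\epsilon=\epsilon_{2n}$ and
\[
g_1=2(\epsilon t)^{v_1}(t^n-1),\qquad g_2=2t^{v_2}(t^n+1).
\]
In both rows, the maps $t\mapsto1/t$ and $t\mapsto\epsilon^2/t$ multiply each $g_j$ by a square in $k(t)$. Their lifts and the sign changes form the fiber product of $H_n(v_1,1,0)$ and $H_n(v_2,0,1)$, which is $U_n(v_1,v_2)$. If $v_1=v_2$ and $\epsilon\in k$, then $t\mapsto\epsilon/t$ exchanges $g_1$ and $g_2$ up to squares. By Shapiro's lemma, adding its lift gives $U_n(v_1,v_1)\rtimes C_2$. At each root of $t^n-1$ the value of $g_2$ is a square in $k$, and at each root of $t^n+1$ the value of $g_1$ is. So $R\subseteq\{0,\infty\}$ and there is a $k$-point above $t=1$. The surface is therefore $k$-rational.

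For Row 8, let $g_1,g_2$ be the forms of degrees 6 and 12 attached to $S_4$. As $\epsilon_8\in k$, their roots are $k$-points and $\nu$ is trivial for both. So the fiber product of $\GL_2(\FF_3)$ and $A_4\rtimes C_4$ over $S_4$ acts, and this is the group of Row 8. Scale each form so that it takes a square value at one root of the other. Since $R$ is $S_4$-stable, it is empty. There is a $k$-point on each singular fiber, so the surface is $k$-rational.
\end{example}

\begin{example}[Rows 12 and 13]\label{ex:dp4}
These surfaces are taken from \cite{Smi23}. If $\sqrt5\in k$, blow up five $k$-points that form a $D_{10}$-orbit on a plane conic. All lines, and hence all geometric automorphisms, are defined over $k$. The automorphism group is $C_2^4\rtimes D_{10}$.

If $(-1,-3)=0$, then $\Dic_{12}\subset\SL_2(k)$. It permutes, through $S_3$, three nonzero binary quadratic forms $q_1,q_2,q_3$ with sum zero. The group $C_2^2\rtimes\Dic_{12}\cong A_4\rtimes C_4$ acts faithfully on
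\[
x_1^2+q_1(w)=x_2^2+q_2(w)=x_3^2+q_3(w)\quad\text{in }\PP^4 .
\]
The quadric $\sum a_j(x_j^2+q_j)$, with $\sum a_j=0$, is singular exactly when $a_1a_2a_3=0$ or $(a_1:a_2:a_3)=(1:\epsilon_3^{\pm1}:\epsilon_3^{\mp1})$. These are five distinct points of the pencil, so the surface is a quartic del Pezzo surface. It contains $(1:1:1:0:0)$.
\end{example}

\begin{example}[Rows 17--19]\label{ex:dp2}
The three-dimensional representation of $\PSL_2(\FF_7)$ and its invariant quartic $f$ are defined over $\QQ(\sqrt{-7})$. So the group of Row 17 acts on $w^2=af$. The centralizer of an element of order seven in $W(\mathsf E_7)$ has order 14, so it lies in this group. Hence $\Gamma$ acts on the lines through the center, which is generated by the covering involution. For a suitable $a$ the action is trivial, and the surface is $k$-rational. This twisting argument is that of \cite[Proposition 4.2]{Smi24}.

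The groups of Rows 18 and 19 act, respectively, on
\[
w^2=2(x^4+y^4+z^4)\qquad\text{and}\qquad w^2=x^4+2\sqrt{-3}\,x^2y^2+y^4-4z^4 .
\]
For the second surface, $\SL_2(\FF_3)\subset\SL_2(\QQ(i))$ multiplies the quartic in $x,y$ by a cubic character $\chi$. It acts on $z$ and $w$ by $\chi$ and $\chi^2$, and we add $z\mapsto iz$ and $w\mapsto-w$.

The first right-hand side is a square over $k$ on each line $z=i^ax+i^by$, since $2(x^4+y^4+(x+y)^4)=4(x^2+xy+y^2)^2$. The second is a square over $k$ on the lines $z=i^ax$ and $z=i^ay$. So in each case at least eight bitangents lift to pairs of lines defined over $k$. Contracting one of these lines gives a cubic surface with at least seven lines defined over $k$. At most three lines on a smooth cubic surface meet pairwise, so two of the seven are skew. Hence the surface is $k$-rational.
\end{example}

\subsection{Proof of Theorem \ref{thm:main}}
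\begin{proof}
Let $G\in\mathcal B_k$, and choose $Y$ as in Section \ref{sec:models}. By Proposition \ref{prop:dp}, either $G$ embeds in a group of the table whose condition holds, or we may take $Y$ to be a conic bundle. In the second case the same conclusion follows from Propositions \ref{prop:large}, \ref{prop:C2} and \ref{prop:V4}.

Conversely, the groups of Row 1 act on $\PP^1\times\PP^1$. The Hessian group and Valentiner's group $A_6$ act on $\PP^2$ over $\QQ(\epsilon_3)$ and $\QQ(\epsilon_3,\sqrt5)$ respectively. The full icosahedral group $C_2\times A_5$ acts on the unit sphere over $\QQ(\sqrt5)$. The groups of Rows 14--16 act on $k$-rational cubic surfaces by \cite[Theorems 1.1 and 1.2]{Smi24}. Examples \ref{ex:tori}--\ref{ex:dp2} cover the other rows.
\end{proof}

\section{Rationality}

Let $Y$ be a smooth projective surface that is stably $k$-rational. Then $H^1(k,\Pic\overline Y)=0$, and for every extension $k'$ of $k$ each Brauer class on $Y_{k'}$ is constant. We apply these standard obstructions to the two exceptional cases of Section 3.

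\begin{prop}\label{prop:nonrat}
The surface $Y$ is not stably $k$-rational in the exceptional case of Proposition \ref{prop:large} or in case (iii) of Proposition \ref{prop:dp}.
\end{prop}
\begin{proof}
In the first case $Y$ is birational to a Ch\^atelet surface $w_1^2-dw_2^2=h$, where $h$ is a quartic form with root set $R$. Let $\Sigma$ be the set of permutations of $R$ induced by the elements of $\Gamma$ that negate $\sqrt d$. It is closed under odd powers, and each point of $R$ is fixed by one of its members.

We claim that $\Sigma$ contains the identity or two disjoint transpositions. If not, it contains no $3$-cycle, so its members with a fixed point are transpositions. These overlap pairwise and have no common point, so they generate $S_3$. But $P\neq1$ acts faithfully on $R$ and commutes with $\Gamma$, while $S_3$ has trivial centralizer in $S_4$. This proves the claim.

Let $k'$ be the fixed field of the one or two elements of $\Gamma$ given by the claim. Over $k'$ we have $h=q_1q_2$ with $q_j$ quadratic, and all four roots are still $d$-bad. On the surface, $(d,q_1)=(d,q_2)$. This class is unramified because $q_1$ and $q_2$ have no common root. The kernel of the pull-back from the Brauer group of $k'(t)$ is generated by $(d,h)$, and both $(d,q_1)$ and $(d,q_2)$ ramify on $\PP^1$. So the class is not constant.

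In the second case, let $\gamma$ generate the image of $\Gamma$. The group $H^1(\langle\gamma\rangle,K_Y^\perp)$ has order $\det(1-\gamma)=16$. Intersection with $K_Y$ gives an exact sequence $0\to K_Y^\perp\to\Pic\overline Y\to\ZZ\to0$, in which the invariant class $K_Y$ maps to $4$. Hence $H^1(k,\Pic\overline Y)$ has order at least four.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:rat}}
\begin{proof}
Clearly (i) implies (ii). Assume (ii), and choose $Y$ as in Section \ref{sec:models}. Proposition \ref{prop:nonrat} excludes the only two cases in which Sections \ref{sec:conic} and \ref{sec:dp} do not show that $G$ is admissible. So (iii) holds. Finally, (iii) implies (i), because the surfaces used in the proof of Theorem \ref{thm:main} are $k$-rational, apart from those for Row 13 and for weight 4.
\end{proof}

\begin{cor}
Every group in $\mathcal B_k$ acts faithfully by birational maps on a $k$-unirational smooth cubic surface.
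\end{cor}
\begin{proof}
All the surfaces used above have smooth $k$-points, and a smooth cubic surface with a $k$-point is $k$-unirational \cite[Theorems 29.4 and 30.1]{Man86}.
\end{proof}

\begin{remark}
The two theorems can give different classes of groups. Let $k=\QQ(\sqrt{-7})$. Then $(\sqrt{-7})^2+2^2=-3$, so $A_4\rtimes C_4\in\mathcal B_k$. On the other hand, $(-1,-1)\neq0$ because $k\subset\QQ_2$. So an admissible group containing $A_4$ comes from Row 2, 3, 5, 14 or 17. In these groups, no element of order four normalizes a subgroup of order three of $A_4$. Hence $A_4\rtimes C_4$ does not embed in $\Cr_2(k)$.
\end{remark}

\subsection*{Proof of Corollary \ref{cor:QR}}
\begin{proof}
Let $k$ be $\QQ$ or $\RR$. The finite subgroups of $\PGL_2(k)$ and of $\GL_2(k)$ are cyclic or dihedral, and the latter embed in $\PGL_2(k)$. We first show that each group $G=E*H$ of weight at most two is covered by Row 1. It acts on the conic bundle of Example \ref{ex:EH}, with $F=\ker(\nu|_E)$.

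Suppose $d>0$. Then $E\cong D_8$ and $F\subseteq C_2^2$. If $F=C_2$, the proof of Proposition \ref{prop:C2} ends in Row 1, because $\Delta<0$ for $n\geq4$. If $F=C_2^2$, consider the groups \eqref{eq:Gj}. For even $b$, the character $(g,y)\mapsto y\det(g)^{-b/2}$ splits $G_j$. For odd $b$, the map $(g,y)\mapsto y^{-1}\det(g)^{(b-1)/2}g$ embeds $G_j$ in $\GL_2(k)$. So Row 1 covers Cases 2 and 3 of Proposition \ref{prop:V4}. Case 1 does not occur, since $z$ is central.

Suppose $d<0$, so that $\nu$ is positive on $E$. Write $H=H_n(e_0,e_1,e_2)$. We have $\Delta<0$ and $c_1,c_2>0$, after renumbering the three involutions if $n=2$. Then $\nu(s_j)$ has sign $(-1)^{e_j}$, and the subgroup of $H$ where $\nu>0$ embeds as a marked group in $H_n(b,0,0)$. If $b$ is even, then $G\subseteq F\times D_{2n}$ with $F\subset\GL_2(k)$. If $b$ is odd, we may assume $H=H_n(1,0,0)$. Then $G$ acts on the quadric $w_1^2-dw_2^2=t_0^2-\Delta t_1^2$. This is $\PP^1\times\PP^1$ when $d\sim\Delta$, which settles the case $k=\RR$.

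Let $k=\QQ$ and $d\not\sim\Delta$. If $G$ is a $2$-group, reduce modulo a large prime $p\equiv3\pmod8$. Then $G$ embeds in $\PGL_2(\FF_p)\wr C_2$ or $\PGL_2(\FF_{p^2})\rtimes C_2$. Their Sylow $2$-subgroups are $D_8\wr C_2$ and $C_8\rtimes\Aut(C_8)$. The second embeds in $S_8$, and hence in its Sylow subgroup $D_8\wr C_2$.

If $G$ is not a $2$-group, we may assume by symmetry that $E\cong D_{24}$ and $d=-3$. If $\Delta\sim-1$, we may enlarge $H$ so that $n=4$. The generating rotations of $E$ and $H$ have $\nu=3$ and $\nu=2$. But $3$ is not a norm from $\QQ(i)$, and $2$ is not a norm from $\QQ(\sqrt{-3})$. Hence $G\subseteq D_{12}\circ D_8\cong S_3\times D_8$.

If $\Delta\not\sim-1$, then $n=2$ and $G=C_3\rtimes S$ with $S\subseteq D_8\circ D_8$. None of $3,-\Delta,-3\Delta$ is a square, so $S$ meets $C_4\circ C_4$ only in $\langle z\rangle$. Thus $|S|\leq8$, and $S$ is neither $C_8$ nor one of the two quaternion subgroups of $D_8\circ D_8$. So $S$ embeds in $C_2\times D_8$, and $G$ embeds in $D_{12}\times D_8$.

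Row 4 may therefore be omitted. Over $\RR$, Row 3 is covered by Rows 1 and 2, and the list follows. Over $\QQ$, we have $\lambda_n\in k$ only for $n\in\{1,2,3,4,6\}$. Rows 1, 2, 5 and 14 then give the first six groups, which also cover Row 3 for these values of $n$.

For other $n$, an adapted ideal $I$ requires $(\ZZ/n)^\times$ to embed in the image of $\fo^\times$ in $(\fo/I)^\times$. For $\ZZ[i]$ this gives $n\in\{5,10\}$, and $i$ must be congruent modulo $I$ to an integer. So $I$ divides $(1+i)(2\pm i)$. For $\ZZ[\epsilon_3]$ it gives $n\in\{7,9,14,18\}$, and $\epsilon_3$ must be congruent modulo $I$ to an integer. So $I$ is a prime above $7$. These ideals are adapted to $\QQ$, and they give $C_2\times(C_5\rtimes C_4)$ and $C_7\rtimes C_6$.
\end{proof}

\begin{thebibliography}{STV26}

\bibitem[Abo25]{Abo25} A. Abouelsaad, \emph{Finite subgroups of maximal order of the Cremona group over the rationals}, arXiv:2501.18551.

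\bibitem[Bea10]{Bea10} A. Beauville, \emph{Finite subgroups of $\PGL_2(K)$}, Contemp. Math. 522 (2010), 23--29.

\bibitem[Bla09]{Bla09} J. Blanc, \emph{Sous-groupes alg\'ebriques du groupe de Cremona}, Transform. Groups 14 (2009), 249--285.

\bibitem[DI09]{DI09} I. Dolgachev and V. Iskovskikh, \emph{Finite subgroups of the plane Cremona group}, in Algebra, Arithmetic, and Geometry I, Progr. Math. 269, Birkh\"auser, 2009, 443--548.

\bibitem[Dol12]{Dol12} I. Dolgachev, \emph{Classical Algebraic Geometry: A Modern View}, Cambridge University Press, 2012.

\bibitem[Isk79]{Isk79} V. Iskovskikh, \emph{Minimal models of rational surfaces over arbitrary fields}, Math. USSR-Izv. 14 (1980), 17--39.

\bibitem[Isk96]{Isk96} V. Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys 51 (1996), 585--652.

\bibitem[JLY02]{JLY02} C. Jensen, A. Ledet and N. Yui, \emph{Generic Polynomials}, Cambridge University Press, 2002.

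\bibitem[Man86]{Man86} Yu. Manin, \emph{Cubic Forms}, 2nd ed., North-Holland, 1986.

\bibitem[Ser09]{Ser09} J.-P. Serre, \emph{A Minkowski-style bound for the orders of the finite subgroups of the Cremona group of rank 2 over an arbitrary field}, Mosc. Math. J. 9 (2009); arXiv:0903.0514.

\bibitem[Shr20]{Shr20} C. Shramov, \emph{Automorphisms of cubic surfaces without points}, arXiv:2006.02531.

\bibitem[Smi23]{Smi23} J. M. Smith, \emph{Automorphisms of quartic del Pezzo surfaces in characteristic zero}, arXiv:2308.07904.

\bibitem[Smi24]{Smi24} J. M. Smith, \emph{Groups acting on cubic surfaces in characteristic zero}, arXiv:2401.15735.

\bibitem[STV26]{STV26} C. Shramov, A. Trepalin and A. Vikulova, \emph{Birational automorphisms of del Pezzo surfaces without points}, arXiv:2612.33506.

\bibitem[SZ21]{SZ21} J. Schneider and S. Zimmermann, \emph{Algebraic subgroups of the plane Cremona group over a perfect field}, \'Epijournal G\'eom. Alg\'ebrique 5 (2021).

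\bibitem[Vik24]{Vik24} A. Vikulova, \emph{The most symmetric smooth cubic surface}, arXiv:2407.09997.

\bibitem[Vos67]{Vos67} V. Voskresenskii, \emph{On two-dimensional algebraic tori II}, Math. USSR-Izv. 1 (1967), 691--696.

\bibitem[Yas16]{Yas16} E. Yasinsky, \emph{Subgroups of odd order in the real plane Cremona group}, J. Algebra 461 (2016), 87--120.

\bibitem[Yas19]{Yas19} E. Yasinsky, \emph{Automorphisms of real del Pezzo surfaces and the real plane Cremona group}, arXiv:1912.10980.

\bibitem[Zai24]{Zai24} A. Zaitsev, \emph{Jordan constants of Cremona group of rank 2 over fields of characteristic zero}, arXiv:2402.02177.

\end{thebibliography}

\end{document}
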